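# Ideal classes detect line bundles on arithmetic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nontrivial line bundle on a normal scheme, proper and flat over $\mathbb Z$, pulls back to a nontrivial ideal class at some algebraic point. This answers a question of Agboola and Pappas. A single point even detects the whole Picard group modulo any given integer. By the same method, the vanishing of class invariants on torsion points, known for elliptic curves, fails as completely as possible for abelian schemes over rings of integers, in every dimension $g\ge2$ and at every level. We also answer Gillibert's uniformity question in the negative, over every affine curve over a finite field.

## 1. Introduction

### Line bundles and ideal classes

An *arithmetic variety* is a normal integral scheme $X$, proper and flat over $\mathbb Z$. A point $P$ of $X$ with values in a number field $F$ extends to $\operatorname{Spec}\mathcal O_F$ and gives a homomorphism
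$$P^*:\operatorname{Pic}(X)\longrightarrow \operatorname{Cl}(F).$$
Agboola and Pappas [AP] asked whether every nontrivial $L\in\operatorname{Pic}(X)$ has $P^*L\neq0$ for some $F$ and $P$.

Besides the partial results in [AP] itself, the following was known.

- Soleng [So] treated degree-zero bundles of infinite order on elliptic curves over $\mathbb Q$.
- Gillibert and Levin [GL] treated generically nontrivial torsion bundles on hyperelliptic curves over $\mathbb Q$ with a rational Weierstrass point. For general smooth varieties they bound the rank of the image of $P^*$ from below, with a loss governed by the unit rank of $F$.
- Gillibert [G2] treated degree-zero bundles of infinite order on such hyperelliptic curves, assuming either the $abc$ conjecture or that all Weierstrass points have degree at most three. Dallaporta [Da] proved density results in the hyperelliptic case.

We answer the question in full, in a stronger form.

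**Theorem A.** *Let $X$ be an arithmetic variety and $N\ge1$. There is a closed point $P$ of $X_{\mathbb Q}$, with residue field $F$, such that*
$$\ker\bigl(P^*:\operatorname{Pic}(X)\to\operatorname{Cl}(F)\bigr)\subseteq N\operatorname{Pic}(X).$$
*These points are Zariski dense. If $\dim X_{\mathbb Q}>0$, infinitely many of them have bounded degree.*

Since $\operatorname{Pic}(X)$ is finitely generated, $P^*$ can be made injective on any prescribed finite subset. Normality is needed, as the spectra of non-maximal orders show. Here are two special cases.

1. Let $\mathcal A$ be an abelian scheme over $\mathcal O_K$ with Poincaré bundle $\mathcal P$, and let $\langle x,y\rangle=(x,y)^*\mathcal P$ be the Mazur–Tate class group pairing. For each nonzero $y\in\mathcal A^t(K)$ there is an algebraic point $x$ with $\langle x,y\rangle\ne0$.
2. Every geometrically integral variety over a number field $K$ has a point over a finite extension $F$ for which $\operatorname{Cl}(K)\to\operatorname{Cl}(F)$ is injective. To see this, apply the theorem to a normal proper model of a dense open subset.

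### Class invariants

For an abelian scheme $\mathcal A/\mathcal O_F$, Taylor's class-invariant homomorphism
$$\psi_N:\mathcal A(F)\to\operatorname{Pic}(\mathcal A^t[N])$$
measures the Galois module structure of the torsors $[N]^{-1}(x)$. By [A1], $\psi_N(x)$ is the restriction of $\mathcal P$ to $\{x\}\times\mathcal A^t[N]$. For elliptic curves and $(N,6)=1$ it vanishes on torsion points [ST, A2, Pa].

In higher dimension, Pappas [Pa, Theorem C] found counterexamples over affine curves over finite fields. Over number fields, Gillibert [G1] found counterexamples for certain isogenies with kernel $\mu_p$, in dimension $p$, for $p=3$ and $p=5$. His varieties have primes of bad reduction, and for other $p$ his construction depends on a rank-zero hypothesis. See [CGJ] for further discussion.

**Theorem B.** *Let $g\ge2$ and $N\ge2$. There are a number field $F$ and a principally polarized abelian scheme $\mathcal A/\mathcal O_F$ of relative dimension $g$, with $\operatorname{End}(\mathcal A_{\overline F})=\mathbb Z$ and $H:=\mathcal A[N](F)\simeq(\mathbb Z/N)^{2g}$, such that the class group pairing induces an injection*
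$$\operatorname{Sym}^2H\hookrightarrow\operatorname{Cl}(F).$$
*In particular $\psi_N$ is injective on $H$. There are infinitely many geometrically non-isomorphic examples with $[F:\mathbb Q]$ bounded.*

Here $\operatorname{Sym}^2H=H\otimes H/(x\otimes y-y\otimes x)$. Thus the classes $\langle x,y\rangle$ satisfy no relations except bilinearity and symmetry.

Gillibert [G1, Question 1.4] proposed a weaker vanishing statement. Let $S$ be the spectrum of a Dedekind ring whose fraction field $K$ is a number field or a global function field. Is there an integer $Q(K,d)$ such that, for every semistable abelian variety of dimension $d$ with Néron model $\mathcal A/S$, the Poincaré bundle is trivial on $\mathcal A^\circ[m]\times\mathcal A^t[m]$ for all $m$ prime to $Q(K,d)$? As he notes, Pappas's examples do not exclude this.

**Theorem C.** *Let $\mathcal A$ be an abelian scheme over a smooth projective connected curve $B$ over a finite field. Suppose that two closed fibres have different Newton polygons. For every nonempty affine open $S\subset B$ there are infinitely many primes $p$ such that $\mathcal P$ is nontrivial on $\mathcal A_S[p^n]\times_S\mathcal A_S^t[p^n]$ for all large $n$.*

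*Consequently, in each characteristic $r>0$, Gillibert's question has a negative answer for some $S$ and all $d\ge2$. It has a negative answer for every smooth connected affine curve $S$ over a finite field of characteristic $r$ once $d\geq d_0(r)$.*

The question remains open for a fixed *number* field, because the field in Theorem B depends on $N$.

### Method

We prove that an ideal is not principal by constructing an unramified abelian extension in which its Artin symbol is nontrivial. This avoids any control of the units of $F$. We first find a suitable character on a reducible curve in an arithmetic surface, allowing components in characteristic $p$ and ramification at nodes. Proposition 3.1 then replaces that curve by a ring of integers, removing the ramification and preserving the Artin symbols.

The construction of horizontal curves by interpolating sections is in the spirit of Moret-Bailly's proof of Rumely's theorem [MB]. Reciprocity along curves in a surface is the basic relation of higher class field theory [KS]. Specializing isogenies to obtain unramified extensions appears in Mestre [Me], and our use of homotheties follows the Kummer theory of [Ri].

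## 2. Preliminaries

An *arithmetic surface* $\mathcal C$ is an integral regular scheme of dimension two, projective and flat over $\mathbb Z$. Its generic fibre $C$ need not be geometrically connected. We call $\mathcal C$ *imaginary* if $C(\mathbb R)=\emptyset$. Then all closed points of $C$ have totally imaginary residue fields. We write $\overline P$ for the closure in $\mathcal C$ of a closed point $P\in C$.

We use class field theory, Chebotarev's theorem, Hilbert's irreducibility theorem, and the following standard results.

**(F1)** The Picard group of a normal scheme of finite type over $\mathbb Z$ is finitely generated (Roquette; see [Ka]).

**(F2)** A morphism from a smooth projective connected curve over $\mathbb Q$ to a proper $\mathbb Z$-scheme extends to some regular projective model. A normal projective model can be desingularized without changing its regular locus. The strict transform of a reduced divisor on an arithmetic surface becomes regular after finitely many blow-ups at its singular points [Li, §§8.3, 9.2].

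**(F3)** On a smooth, geometrically connected, quasi-projective variety of positive dimension over a number field, any finite set of closed points lies on a smooth, geometrically connected closed curve [KA].

**(F4)** Let $J\ne0$ be an abelian variety over a number field $K$ and let $N\ge2$. For all large $k$, some element of $\operatorname{Gal}(\overline K/K)$ acts on $\prod_{\ell\mid N}T_\ell J$ as the scalar $1+N^k$.

For prime $N$, (F4) is Bogomolov's theorem [Bo]. The general case follows because an open subgroup of the Galois image is the product of its pro-$\ell$ projections.

### Torsors

Let $G$ be a finite abelian group. We identify $G$-torsors with their classes in $H^1(-,G)$. A torsor $\chi$ over the function field of $\mathcal C$ extends to a largest open subset. By purity the complement is a reduced divisor, possibly empty, called the *branch locus*.

For a closed point $y$ outside the branch locus, let $\chi(y)\in G$ be the image of Frobenius. If two divisors $E,\Delta$ have no common component and meet only outside the branch locus, put
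$$\langle E,\Delta\rangle_\chi=\sum_y(E\cdot\Delta)_y\,\chi(y).$$
Here intersection multiplicities are lengths over $\mathcal O_{\mathcal C,y}$.

If $F$ is totally imaginary, a torsor $\chi$ over $\mathcal O_F$ defines an Artin map $\operatorname{Cl}(F)\to G$, also denoted $\chi$.

Let $M_G$ be the quotient of the unit group scheme of $\mathbb Z[G]$ by its subgroup $G$. It is smooth and affine over $\mathbb Z$, with geometrically connected fibres, and it classifies $G$-torsors with a normal basis. A torsor over a semilocal ring has a normal basis, so it is a pull-back of the universal torsor over $M_G$.

**Lemma 2.1.** *Let $D$ be a horizontal prime divisor on an arithmetic surface $\mathcal C$, regular at a closed point $y$. Consider either*

1. *a rational map from $\mathcal C$ to a separated $\mathbb Z$-scheme $M$ of finite type, or*
2. *a $G$-torsor over the function field of $\mathcal C$.*

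*Suppose that it is defined at the generic point of $D$ and that its restriction to $D$ extends over $\mathcal O_{D,y}$. Blow up $y$, then the point of the strict transform of $D$ above $y$, and so on. After finitely many steps, the map or torsor extends to a neighbourhood of that point.*

*Proof.* (1) Choose regular parameters $t,\pi$ at $y$ with $D=\{t=0\}$, and an affine open of $M$ containing the image of $y$. Each of finitely many generators of its ring pulls back to a fraction $\alpha/\beta$, where $\alpha,\beta\in\mathcal O_{\mathcal C,y}$ and
$$\beta\equiv\pi^bu,\qquad \alpha\equiv\pi^b\alpha'\pmod t$$
with $u$ a unit. After $k>b$ blow-ups, $t/\pi^k$ is regular. Then $\beta/\pi^b$ is a unit and $\alpha/\pi^b$ is regular.

(2) Choose a normal basis over $\mathcal O_{D,y}$ and lift its generator to the local ring of $\mathcal C$ at the generic point of $D$. The lift generates a normal basis by Nakayama's lemma. Apply (1) to the resulting rational map to $M_G$. ∎

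## 3. Replacing a curve by a ring of integers

**Proposition 3.1.** *Let $\mathcal C$ be an imaginary arithmetic surface and $G$ a finite abelian group killed by $m$. Let $\chi$ be a $G$-torsor over the function field of $\mathcal C$, with branch locus $Z$. Let $D\neq0$ be a reduced horizontal divisor. Let $V$ be a reduced vertical divisor, possibly zero, each of whose components meets $D$.*

*Assume that no component of $D+V$ lies in $Z$. Assume also that each $y\in(D\cup V)\cap Z$ has residue characteristic prime to $m$ and is of one of two types:*

- **(a)** *$y\notin D$, the curve $V$ is regular at $y$, and $\chi|_V$ is unramified at $y$;*
- **(b)** *$y\in D\cap V$, the curve $Z$ is regular at $y$, and $(D\cdot Z)_y+(V\cdot Z)_y\equiv0\pmod m$.*

*Fix the following auxiliary data:*

- *finitely many divisors $\Delta_i$, disjoint from $(D\cup V)\cap Z$ and sharing no component with $D+V$;*
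- *a closed subset $W_0$, contained in finitely many closed fibres and disjoint from $D\cap V$;*
- *a finite morphism $C'\to C$ from a smooth connected curve.*

*Then there are infinitely many closed points $P\in C$, all of the same degree, such that:*

1. *$\chi|_P$ is everywhere unramified, and $\chi\bigl(P^*\mathcal O(\Delta_i)\bigr)=\langle D+V,\Delta_i\rangle_\chi$ for all $i$;*
2. *$\overline P\cap W_0=(D\cup V)\cap W_0$;*
3. *the fibre of $C'$ over $P$ is the spectrum of a field.*

*Proof.* **Step 1: an auxiliary closed set.** Choose a closed subset $W\supseteq W_0$, disjoint from $D\cap V$ and containing no component of $D$, that contains:

- all points of type (a);
- the finite set $\Gamma\cap Z$, for each component $\Gamma\not\subset Z$ of a $\Delta_i$;
- a point outside $D\cup V$ on each vertical prime divisor not contained in $V$.

To arrange the last condition, include a horizontal prime divisor that avoids $D\cap V$ and is not a component of $D$. Almost all vertical prime divisors are entire fibres over $\operatorname{Spec}H^0(\mathcal C,\mathcal O)$, so this handles all but finitely many. Add one point for each of the others.

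Choose $k\ge1$ larger than all conductor exponents of the finitely many torsors $\chi|_\Gamma$, with $\Gamma$ as above. Put
$$\mathcal F=\mathcal I_Z\,\mathcal I_W^k\otimes\mathcal O(V).$$
Let $\Sigma$ consist of $D\cap V$ and one closed point outside $Z\cup W$ on each component of $D$.

**Step 2: construction of $P$.** Since $\mathcal F$ is torsion-free, the sequence
$$0\to\mathcal F((n-1)D)\to\mathcal F(nD)\to\mathcal F(nD)|_D\to0$$
is exact. The scheme $D$ is finite over $\mathbb Z$, hence affine. So the maps $H^1(\mathcal F((n-1)D))\to H^1(\mathcal F(nD))$ are surjections of finitely generated groups, and they are bijective for large $n$. For such $n$ the map $H^0(\mathcal F(nD))\to H^0(\mathcal F(nD)|_D)$ is surjective.

Fix a large $n\equiv1\pmod m$ and a section $h\in H^0(\mathcal F(nD))$ that generates this sheaf at each point of $\Sigma$. View $h$ as a rational function, and put
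$$f=1+h,\qquad E=\operatorname{div}(f)+nD+V.$$
Let $d,v,z$ be local equations of $D,V,Z$ at a closed point $y$. Then $h=zh_y/(d^nv)$ with $h_y\in\mathcal I_{W,y}^k$, and $h_y$ is a unit for $y\in\Sigma$. The divisor $E$ is effective, with local equation
$$s_y=d^nv+zh_y. \tag{3.1}$$
In particular,
$$E\cap(Z\cup W)=(D\cup V)\cap(Z\cup W). \tag{3.2}$$

By (3.2) and the choice of $W$, any vertical component of $E$ lies in $V$. Formula (3.1) at the points of $D\cap V$ excludes the components of $V$. So $E$ is horizontal. The polar divisor of $h$ on $C$ is exactly $nD_{\mathbb Q}$, so $E_{\mathbb Q}$ is the fibre of $h:C\to\mathbb P^1_{\mathbb Q}$ over $-1$.

All of this persists if we replace $h$ by $th$, for an integer $t$ congruent to $1$ modulo the residue characteristics of $\Sigma$. By Hilbert's theorem, for infinitely many such $t$ the fibre of $C'\to\mathbb P^1_{\mathbb Q}$ over $-1/t$ is the spectrum of a field. After this replacement, $E=\overline P$ for a closed point $P$ satisfying (2) and (3). Discard the finitely many $P$ lying on $Z$ or on a $\Delta_i$.

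**Step 3: ramification.** The torsor $\chi|_P$ is unramified at every place whose centre is outside $Z$. Let $y\in\overline P\cap Z$. By (3.2), $y$ has type (a) or (b). Modulo $\mathfrak m_y^2$ we have $s_y\equiv d^nv$ in type (a), and $s_y\equiv zh_y$ in type (b). In both cases $\overline P$ is regular at $y$.

Let $R$ be the strict henselization of $\mathcal O_{\mathcal C,y}$. It is factorial, it contains $\mu_m$, and its units are $m$-th powers. Over $R[1/z]$, each cyclic component of $\chi$ is therefore the Kummer class of a product $\prod\rho^{e_\rho}$ of prime factors of $z$. Its ramification on a regular curve $\{s=0\}$ is measured by
$$\sum_\rho e_\rho\operatorname{length}R/(s,\rho)\pmod m.$$
By (3.1), $(s_y,\rho)=(d^nv,\rho)$. In type (a), the sum for $\overline P$ equals the sum for $V$, which vanishes. In type (b), $z$ is prime, and
$$\operatorname{length}R/(s_y,z)=n(D\cdot Z)_y+(V\cdot Z)_y\equiv0\pmod m.$$
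Thus $\chi|_P$ is everywhere unramified.

**Step 4: reciprocity.** Let $\Gamma$ be a component of a $\Delta_i$. By (3.2), $\overline P\cap\Gamma$ avoids $Z$, so
$$\chi(P^*\mathcal O(\Gamma))=\langle\overline P,\Gamma\rangle_\chi.$$
We must show that this equals $\langle D+V,\Gamma\rangle_\chi$. If $\Gamma\subset Z$, then $\Gamma$ is disjoint from $D\cup V$ and from $\overline P$, and both sides vanish.

Otherwise, apply Artin reciprocity to $\chi|_\Gamma$ and $f|_\Gamma$ in the function field of $\Gamma$. This is a global field without real places. At a place centred at $y\in\Gamma\cap Z$ we have $f\in1+\mathfrak m_y^k$, so the local symbol vanishes by the choice of $k$. The places $w$ centred at $y\notin Z$ contribute
$$\sum_{w\mapsto y}[k(w):k(y)]\operatorname{ord}_w(f)\,\chi(y)=(\operatorname{div}f\cdot\Gamma)_y\,\chi(y).$$
Hence $\langle\overline P-nD-V,\Gamma\rangle_\chi=0$. Since $n\equiv1\pmod m$, this proves (1). ∎

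## 4. Merging points

In Sections 4–6, $X$ is an arithmetic variety and $K$ is the algebraic closure of $\mathbb Q$ in its function field. By normality $X$ is an $\mathcal O_K$-scheme, and $X_K$ is geometrically integral.

Let $Y$ be the product over $K$ of a smooth projective resolution of $X_K$ with the conic $x_0^2+x_1^2+x_2^2=0$. The morphism $Y\to X_K$ is surjective and pushes $\mathcal O_Y$ forward to $\mathcal O_{X_K}$. Hence
$$\operatorname{Pic}(X_K)\hookrightarrow\operatorname{Pic}(Y)\hookrightarrow\operatorname{Pic}(Y_{\overline K}).$$
By (F2), every smooth projective connected curve mapping to $Y$ has an imaginary model mapping to $X$.

Points of $Y$ define pull-back maps on $\operatorname{Pic}(X)$. Replacing a point by its image in $Y$ or in $X_K$, with its residue field, can only shrink the kernel.

**Proposition 4.1.** *Let $P_1,\dots,P_r$ be distinct closed points of $Y$. There are a smooth projective connected curve $C\to Y$, whose image contains the $P_i$, and infinitely many closed points $P\in C$ of the same degree, such that on $\operatorname{Pic}(X)$*
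$$\ker P^*\subseteq\bigcap_i\ker P_i^*.$$

*Proof.* Let $F_i$ be the residue field of $P_i$, and put $G=\prod_i\operatorname{Cl}(F_i)$. The Hilbert class field of $F_i$ gives an unramified $G$-torsor $\chi_i$ whose Artin map is the inclusion of the $i$-th factor. Choose $b_i\in M_G(F_i)$ inducing $\chi_i$.

By (F3), a smooth connected curve in $Y\times_KM_{G,K}$ passes through all the closed points $(P_i,b_i)$. Let $C$ be its smooth completion, $\mathcal C\to X$ a model, and $\chi$ the pull-back of the universal torsor. Let $D$ be the closure of these points.

By (F2) and Lemma 2.1, we may assume that $D$ avoids the branch locus. Represent generators of $\operatorname{Pic}(\mathcal C)$ by divisors sharing no component with $D$. Proposition 3.1 with $V=0$ gives points $P$ such that
$$\chi(P^*L)=(P_1^*L,\dots,P_r^*L)\in G\qquad\text{for all }L\in\operatorname{Pic}(X).\qquad ∎$$

It remains to detect one class at a time. Fix a prime $\ell$, and extend each $P^*$ to a map $\operatorname{Pic}(X)\otimes\mathbb Z_\ell\to\operatorname{Cl}(F)\otimes\mathbb Z_\ell$. Put
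$$\operatorname{Pic}^v(X)=\ker\bigl(\operatorname{Pic}(X)\to\operatorname{Pic}(X_K)\bigr).$$

## 5. Classes that survive on the generic fibre

**Lemma 5.1.** *Let $\mathcal C$ be an imaginary arithmetic surface whose generic fibre is geometrically connected over a number field $K_1$, with Jacobian $J$. Suppose that $o\in C(K_1)$ and $J[m]\subseteq J(K_1)$. For $L\in\operatorname{Pic}(\mathcal C)$, let $[L]\in J(K_1)$ be the class of $L|_C(-(\deg L)o)$. Fix $\sigma\in\operatorname{Gal}(\overline{K_1}/K_1)$, and put*
$$\delta_\sigma(a)=\sigma b-b\qquad(a\in J(K_1),\ mb=a).$$

*Then there are infinitely many closed points $P\in C$ of the same degree, each with a homomorphism $\chi:\operatorname{Cl}(K_1(P))\to J[m]$, such that*
$$\chi(P^*L)=\delta_\sigma([L])\qquad\text{for all }L\in\operatorname{Pic}(\mathcal C).$$
*We may require condition (3) of Proposition 3.1. We may also require $\overline P$ to avoid a given closed set $W_0$ that is contained in finitely many closed fibres and is disjoint from the closure of $o$.*

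*Proof.* Let $\chi$ be the pull-back of the torsor $[m]:J\to J$ along $x\mapsto x-o$. Its branch locus $Z$ is vertical, and $\chi$ is trivial at $o$. By Lemma 2.1 we may assume that $D=\overline o$ avoids $Z$. Choose divisors $\Delta_i$ that generate $\operatorname{Pic}(\mathcal C)$ and do not have $D$ as a component.

The extension $K_1(m^{-1}J(K_1))/K_1$ is finite and abelian. By Chebotarev's theorem, choose a prime $\mathfrak q\nmid m$ whose Frobenius in this extension is $\sigma$. We may assume that the fibre $V$ above $\mathfrak q$ is smooth, avoids $Z\cup W_0$, and is not a component of any $\Delta_i$. Proposition 3.1 gives
$$\chi(P^*\mathcal O(\Delta_i))=\langle D+V,\Delta_i\rangle_\chi=\langle V,\Delta_i\rangle_\chi.$$

Let $\phi$ be the Frobenius of the residue field of $\mathfrak q$. Let $y\in V$ be a closed point of degree $e$, let $y_0$ be a geometric point above it, and choose $b_0$ with $mb_0=y_0-o$. Then
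$$\chi(y)=(\phi^e-1)b_0=(\phi-1)b,\qquad b=\sum_{j<e}\phi^jb_0,$$
and $mb$ is the class of $y-eo$. Summing over $y$ shows that $\langle V,\Delta_i\rangle_\chi$ is the reduction of $\delta_\sigma([\mathcal O(\Delta_i)])$. Reduction is injective on $J[m]$, so the lemma follows. ∎

**Proposition 5.2.** *If $\lambda\in\operatorname{Pic}(X)\otimes\mathbb Z_\ell$ is not in $\operatorname{Pic}^v(X)\otimes\mathbb Z_\ell$, then $P^*\lambda\ne0$ for some closed point $P\in Y$.*

*Proof.* We first find a pointed smooth projective curve $(C,o)\to Y_{\overline K}$ with $[\lambda]\ne0$ in $J(\overline K)\otimes\mathbb Z_\ell$. Let $\Lambda$ be the image of $\operatorname{Pic}(X)$ in $\operatorname{Pic}(Y_{\overline K})$, and let $\Lambda^\tau$ be its numerically trivial subgroup. The image of $\lambda$ in $\Lambda\otimes\mathbb Z_\ell$ is nonzero.

Suppose that it lies in $\Lambda^\tau\otimes\mathbb Z_\ell$. Take a smooth complete intersection curve $C$. Over $\mathbb C$, numerically trivial bundles correspond to unitary characters of the fundamental group. By the Lefschetz theorem, $\Lambda^\tau$ injects into $J(\overline K)$, so $[\lambda]\neq0$.

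Otherwise $\lambda$ has nonzero degree on some curve, since the degrees on finitely many curves embed $\Lambda/\Lambda^\tau$ in a free abelian group. Let $C$ be a cover of that curve which also dominates an elliptic curve with a point of infinite order. Then $C$ has points $o,o'$ whose difference has infinite order. The two corresponding values of $[\lambda]$ differ by $(\deg\lambda)(o-o')\ne0$, so one of them is nonzero.

Let $(C,o)$ and its map to $Y$ be defined over a finite extension $K_0/K$, and put $a=[\lambda]$. By Lemma 5.1 it suffices to find $m=\ell^k$ and an element $\sigma$ fixing $K_1=K_0(J[m])$ such that $\delta_\sigma(a)\ne0$.

If $a$ is torsion, take $k$ large and let $\sigma$ act on $T_\ell J$ as $1+m$, using (F4). Then $\delta_\sigma(a)=a$.

If $a$ is not torsion, choose a Galois element acting on $T_\ell J$ as an integer $c>1$. It is central in $\operatorname{Gal}(K_1/K_0)$, so $c-1$ kills $H^1(\operatorname{Gal}(K_1/K_0),J[m])$ for every $k$. Take $k$ so large that $(c-1)a\notin mJ(K_0)\otimes\mathbb Z_\ell$. By inflation–restriction, the Kummer class of $a$ remains nonzero over $K_1$. This gives the required $\sigma$. ∎

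## 6. Vertical classes

A vertical class can become trivial when $K$ is enlarged, so we must now keep $K$ fixed. This is where points of type (b) are needed.

**Proposition 6.1.** *If $0\ne\lambda\in\operatorname{Pic}^v(X)\otimes\mathbb Z_\ell$, then $P^*\lambda\ne0$ for some closed point $P\in Y$.*

*Proof.* **Step 1: a first point.** By (F1) there is a nonempty finite set $S_0$ of primes of $K$ such that the group $\mathcal V$ of Cartier divisors on $X$ supported above $S_0$ surjects onto $\operatorname{Pic}^v(X)$. By normality, $\mathcal V$ embeds in the free abelian group on the components $E$ of these fibres. Lift $\lambda$ to $\nu\in\mathcal V\otimes\mathbb Z_\ell$.

For each $E$, choose a closed point $\gamma_E\in E$ lying on no other component. By flatness, $\gamma_E$ is a specialization of a closed point of $X_K$, which we lift to a closed point $P_E\in Y$. By (F3), choose a smooth projective geometrically connected $K$-curve $C\subset Y$ through all the $P_E$. Let $J$ be its Jacobian and $\mathcal C\to X$ a model.

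Let $K^\dagger/K$ be the finite extension generated by all $\ell$-th roots of all elements of $\mathcal O_{K,S_0}^\times$. Apply Proposition 3.1 with $G=0$, $V=0$ and $C'=C\otimes_KK^\dagger$. Take for $D$ the closure of the $P_E$, and let $W_0$ consist of one point of $D$ above each $\gamma_E$.

We obtain a closed point $P_0\in C$ that specializes to every $\gamma_E$. Its residue field $F_0$ is linearly disjoint from $K^\dagger$ over $K$. It has two properties.

- **(i)** Pull-back $\iota:\mathcal V\to\operatorname{Div}(\mathcal O_{F_0})$ is injective. Indeed, if a divisor has nonzero multiplicity along $E$, then its local equation at $\gamma_E$, or the inverse of that equation, lies in the maximal ideal.
- **(ii)** The group $\mathcal O_{F_0,S_0}^\times/\mathcal O_{K,S_0}^\times$ has no $\ell$-torsion, since $F_0\cap K^\dagger=K$.

From now on $D=\overline{P_0}$. Choose a finite set $S\supseteq S_0$ containing the primes above $\ell$, such that $\operatorname{Pic}(\mathcal O_{F_0,S})=0$ and such that, outside $S$, the surface $\mathcal C$ is smooth and $D$ is étale over $\mathcal O_K$. Put $U=\mathcal O_{F_0,S}^\times$, and let $I$ be the group of divisors of $\mathcal O_{F_0}$ supported above $S$.

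**Step 2: Kummer theory.** Let $\Xi\subset C(\overline K)$ be the set of geometric points of $P_0$. Let $\widetilde F$ be the Galois closure of $F_0/K$, and put $\widetilde U=\mathcal O_{\widetilde F,S}^\times$. Define
$$r:U\to\widetilde U^{\,\Xi\times\Xi},\qquad r(u)=\bigl(u(x)/u(x')\bigr)_{x,x'}.$$
Its kernel is $U\cap K^\times$.

For $m$ a power of $\ell$, let $\Omega_m$ be the field generated over $\Omega'_m=\widetilde F(\mu_m,J[m])$ by all $m$-division points of the classes $x-x'\in J(\widetilde F)$, for $x,x'\in\Xi$. It is Galois over $K$. Let $U_m$ be the group of $u\in U$ for which all entries of $r(u)$ are $m$-th powers in $\Omega_m$.

There is an integer $c>0$, independent of $m$, such that
$$r(u)^c\in\bigl(\widetilde U^{\,\Xi\times\Xi}\bigr)^m\qquad(u\in U_m). \tag{6.1}$$
To prove this, choose $\tau\in\operatorname{Gal}(\overline K/\widetilde F)$ acting on $T_\ell J$ as an integer $a>1$ and on $\mu_{\ell^\infty}$ as $a^2$. It exists by (F4) and the Weil pairing, and trivially if $J=0$.

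The element $\tau$ is central in $\operatorname{Gal}(\Omega_m'/\widetilde F)$, so $a^2-1$ kills $H^1(\operatorname{Gal}(\Omega_m'/\widetilde F),\mu_m)$. The group $\operatorname{Gal}(\Omega_m/\Omega'_m)$ embeds equivariantly in a power of $J[m]$, so $a^2-a$ kills its equivariant homomorphisms to $\mu_m$. By inflation–restriction, $c=(a^2-1)(a^2-a)$ kills
$$H^1(\operatorname{Gal}(\Omega_m/\widetilde F),\mu_m)=\ker\bigl(\widetilde F^\times/\widetilde F^{\times m}\to\Omega_m^\times/\Omega_m^{\times m}\bigr).$$
This proves (6.1).

We claim that, for some $m$, the image of $\iota(\nu)$ in $I/mI$ is not in the image of $\operatorname{div}(U_m)$.

Suppose otherwise. For each $m$ choose $u_m\in U_m$ with $\operatorname{div}u_m\equiv\iota(\nu)\pmod m$. Let $u$ be a limit point of these elements in the compact group $U\otimes\mathbb Z_\ell$. Then $\operatorname{div}u=\iota(\nu)$, so $u\in\mathcal O_{F_0,S_0}^\times\otimes\mathbb Z_\ell$. Also $r(u)^c=1$ by (6.1). Property (ii) now gives $u\in\mathcal O_{K,S_0}^\times\otimes\mathbb Z_\ell$. By (i), $\nu$ is the divisor of $u$ on $X$. Thus $\lambda=0$, a contradiction.

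We can therefore fix a power $m\ge2$ of $\ell$ and a homomorphism $\varphi:I\to\mathbb Z/m$ with
$$\varphi(\operatorname{div}U_m)=0,\qquad\varphi(\iota(\nu))\ne0. \tag{6.2}$$
Fix a generator of $\mu_m$ in $K'=K(\mu_m)$. We use it to identify $\mu_m$ with $\mathbb Z/m$, and to regard Kummer classes $\kappa(\cdot)$ as $\mathbb Z/m$-torsors.

**Step 3: characters on a nodal curve.** For $\sigma\in\operatorname{Gal}(\overline K/\Omega_m)$ and $x\ne x'$ in $\Xi$, consider the character
$$U\to\mu_m,\qquad u\mapsto\frac{\sigma\sqrt[m]{u(x)/u(x')}}{\sqrt[m]{u(x)/u(x')}}.$$
These characters have common kernel $U_m$, so they generate the dual of $U/U_m$. By (6.2), the character $-\varphi\circ\operatorname{div}$ is a sum of finitely many of them, say those attached to triples $(\sigma_j,x_j,x_j')$. Repetitions are allowed.

By Chebotarev's theorem, choose distinct primes $\mathfrak q_j\notin S$ of $K$, unramified in $\Omega_m(\widetilde U^{1/m})$, and primes of this field above them with Frobenius $\sigma_j$. Each $\mathfrak q_j$ splits completely in $\Omega_m$, and the chosen prime gives an embedding $\Omega_m\to K_{\mathfrak q_j}$.

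Let $V_j$ be the fibre of $\mathcal C$ above $\mathfrak q_j$, and let $k_j$ be the residue field. The points $x_j,x_j'$ reduce to distinct $k_j$-points $y_j,y'_j$ of $D\cap V_j$. Call these chosen points the *nodes*. With $\rho_j:k_j^\times\to\mathbb Z/m$ the power residue symbol, we have
$$\varphi(\operatorname{div}u)+\sum_j\rho_j\bigl(u(y_j)/u(y_j')\bigr)=0\qquad(u\in U). \tag{6.3}$$

The idele class group of $F_0$ is the group of $S$-ideles modulo $U$. So (6.3) and class field theory give a class $\chi_D\in H^1(F_0,\mathbb Z/m)$ with these properties:

- it is unramified outside the nodes;
- its Artin map on $I$ is $\varphi$;
- its restrictions to the local units at $y_j$ and $y'_j$ are $\rho_j$ and $-\rho_j$.

If there are no nodes, then $P_0^*\lambda\neq0$ by (6.2), and we are done. Assume that there are nodes.

The completions of $F_0$ at $y_j$ and $y_j'$ are both $K_{\mathfrak q_j}$. The two local components of $\chi_D$ are totally ramified of order $m$, and their sum is unramified. They are therefore Kummer classes of elements with valuations $-a_j$ and $a_j$ modulo $m$, for an integer $a_j$ prime to $m$.

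By the definition of $\Omega_m$, the class of $y_j-y_j'$ is divisible by $m$ in $\operatorname{Pic}^0(V_j)$. Choose $g_j\in k_j(V_j)^\times$ with $\operatorname{div}g_j\equiv y_j-y_j'\pmod m$, and put $\chi_j=a_j\kappa(g_j)$. This torsor is unramified on $V_j\setminus\{y_j,y_j'\}$.

At a node $y\in V_j$, write $\widehat{\mathcal O}_{\mathcal C,y}=\mathcal O_{K_{\mathfrak q_j}}[[t]]$ with $D=\{t=0\}$. Put $a_y=a_j$ if $y=y_j$, and $a_y=-a_j$ if $y=y'_j$. The local components at $y$ on the two branches can then be written
$$\chi_D=a_y\kappa(\beta_1),\qquad \chi_j=a_y\kappa(\beta_2), \tag{6.4}$$
where $\beta_1\in K_{\mathfrak q_j}^\times$ has valuation $m-1$ and $\beta_2\in k_j((t))^\times$ has valuation $1$.

**Step 4: extension to a surface.** Let $A$ be the semilocal ring of $\mathcal C$ at the nodes. Let $B=\operatorname{Spec}(A/\mathfrak a)$ be the trace of $D+\sum V_j$ on $\operatorname{Spec}A$. It is connected, and its components cross transversally at the nodes. The algebra $A'=A\otimes_{\mathcal O_K}\mathcal O_{K'}$ is finite étale over $A$, and every node splits completely in it.

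For a node $y\in V_j$, let $y^+$ be the point of $\operatorname{Spec}A'$ above $y$ given by $K'\to K_{\mathfrak q_j}$. Lift $\beta_2$ to $\widetilde\beta_2\in t\,\mathcal O_{K_{\mathfrak q_j}}[[t]]$. By the Chinese remainder theorem, choose $z_y\in A'$ such that
$$z_y\equiv\beta_1+\widetilde\beta_2\pmod{\mathfrak m_{y^+}^{\,m}},$$
and $z_y\equiv1$ at all other closed points. Put
$$\chi'=\sum_ya_y\operatorname{cor}_{A'/A}\kappa(z_y).$$

Units congruent to $1$ are $m$-th powers in the completed local rings. So after completion at $y$ we have $\chi'=a_y\kappa(z_y)$, with $z_y$ read at $y^+$. The branch locus $\{z_y=0\}$ is regular at $y$. It meets $D$ with multiplicity $m-1$ and $V_j$ with multiplicity $1$.

By (6.4), the differences $\chi_D-\chi'|_D$ and $\chi_j-\chi'|_{V_j}$ are trivial over the completions at the nodes. They extend to torsors on the components of $B$ with trivial fibres at the nodes. Hence they glue to a torsor on $B$, which is induced by a morphism $B\to M_{\mathbb Z/m}$.

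A morphism from $\operatorname{Spec}(A/\mathfrak a)$ to a smooth affine scheme lifts to $\operatorname{Spec}A_1$ for some étale $A$-algebra $A_1$ with $A_1/\mathfrak aA_1=A/\mathfrak a$ [St, Tag 07M7]. Our torsor therefore extends to a torsor $\chi''$ over such an $A_1$. Replace $\operatorname{Spec}A_1$ by its connected component containing $B$.

Spread it out to a connected affine étale $\mathcal C$-scheme. By Zariski's main theorem and (F2), this scheme is open in an arithmetic surface $\mathcal C_1$ mapping to $\mathcal C$. Put
$$\chi=\chi'+\chi''.$$

Denote again by $D$ and $V_j$ the closures in $\mathcal C_1$ of the components of $B$. They map birationally onto the original curves, so each $V_j$ is still regular. By construction,
$$\chi|_D=\chi_D,\qquad \chi|_{V_j}=\chi_j.$$
The completed local rings and the branch locus at the nodes are unchanged.

**Step 5: conclusion.** Let $Z$ be the branch locus of $\chi$ on $\mathcal C_1$, and let $V=\sum V_j$. By (F2) and Lemma 2.1, after blow-ups away from the nodes, $D$ meets $Z$ only at the nodes. The nodes have type (b), and all other points of $V\cap Z$ have type (a).

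Apply Proposition 3.1, taking for the $\Delta_i$ the pull-backs of generators of $\mathcal V$. They lie above $S_0$, so they avoid $V$. We obtain a point $P$ such that
$$\chi(P^*\mathcal O(\Theta))=\varphi(\iota(\Theta))\qquad(\Theta\in\mathcal V).$$
Hence $\chi(P^*\lambda)=\varphi(\iota(\nu))\ne0$. ∎

**Proof of Theorem A.** Let $\ell\mid N$. The kernels of the maps $P^*$ on the compact group $\operatorname{Pic}(X)\otimes\mathbb Z_\ell$ are closed. By Propositions 5.2 and 6.1, their intersection is zero. So some finite intersection of them lies in the open subgroup $N(\operatorname{Pic}(X)\otimes\mathbb Z_\ell)$.

Collect these finitely many points for all $\ell\mid N$ and apply Proposition 4.1. The resulting points $P$ satisfy $\ker P^*\subseteq N\operatorname{Pic}(X)$.

We may add any finitely many points of $Y$ to the collection. Adding a point above a given closed point $x\in X_K$ shows that $x$ lies in the closure of the set of points obtained. If $\dim X_K>0$, adding two points with distinct images makes $C\to X_K$ nonconstant. This gives infinitely many points of bounded degree. ∎

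## 7. Proof of Theorem B

We use the following standard description of $\mathcal P$ at torsion points (see [Mu, §§15, 20] and [A1]). Let $\mathcal A$ be an abelian scheme over a base on which $N$ is invertible, and let $x,y$ be sections of $\mathcal A[N]$ and $\mathcal A^t[N]$. Up to a sign convention, $(x,y)^*\mathcal P$ is the line bundle attached to the $\mu_N$-torsor with character
$$\gamma\longmapsto e_N(\gamma x'-x',y),\qquad Nx'=x. \tag{7.1}$$
On a smooth projective connected curve over an algebraically closed field, $H^1(-,\mu_N)=\operatorname{Pic}[N]$. There, a nontrivial character gives a nontrivial line bundle.

**Step 1: a complete family.** Choose distinct odd primes $\ell_1,\ell_2\nmid N$, and put $n=N\ell_1\ell_2$. Let $M$ be a connected component, over $\overline{\mathbb Q}$, of the moduli scheme of principally polarized abelian $g$-folds with full level $n$ structure. The fundamental group of $M(\mathbb C)$ is $\Gamma(n)\subset\operatorname{Sp}_{2g}(\mathbb Z)$.

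Let $o\in M$ correspond to the $g$-th power of a CM elliptic curve. The boundary of the Satake compactification has codimension $g\ge2$ [FC, Ch. V]. So a general complete intersection curve of large degree through $o$ is a smooth projective connected curve $C\subset M$. The map $\pi_1(C(\mathbb C))\to\Gamma(n)$ is surjective, by the Bertini theorem [FL, Theorem 1.1] applied to $M\setminus\{o\}$.

Let $\mathcal A/C$ be the universal family. Identify it with its dual, and put $H=\mathcal A[N](C)$. The map $(x,y)\mapsto(x,y)^*\mathcal P$ is symmetric and bilinear. We claim that it induces an injection
$$\operatorname{Sym}^2H\hookrightarrow J[N],\qquad J=\operatorname{Jac}(C). \tag{7.2}$$

For $\gamma=1+nT\in\Gamma(n)$, the character (7.1) takes the value $e_N(Tx,y)^{\ell_1\ell_2}$. Since $\Gamma(n)/\Gamma(n^2)=\mathfrak{sp}_{2g}(\mathbb Z/n)$, the forms $(x,y)\mapsto e_N(Tx,y)$ run through all symmetric bilinear forms $H\times H\to\mu_N$. These separate the elements of $\operatorname{Sym}^2H$. Since $\ell_1\ell_2$ is prime to $N$, this proves (7.2).

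Choose a totally imaginary number field $K_0$ over which $C$, $o$, $\mathcal A$ and the level structure are defined, and over which $\mathcal A_o$ has good reduction everywhere. By (F4), choose $m=N^k$ with $k\ge1$, and $\sigma\in\operatorname{Gal}(\overline{K_0}/K_0)$ acting on $\prod_{\ell\mid N}T_\ell J$ as $1+m$. Put $K_1=K_0(J[m])$. Then $\sigma$ fixes $K_1$, and
$$\delta_\sigma(a)=a\qquad(a\in J[N]). \tag{7.3}$$

**Step 2: good reduction.** Let $\mathcal C$ be a regular projective model of $C/K_1$. For $i=1,2$, the family defines a rational map from $\mathcal C[1/\ell_i]$ to the fine moduli scheme of level $\ell_i$ over $\mathbb Z[1/\ell_i]$. Its restriction to $\overline o[1/\ell_i]$ is a morphism. By Lemma 2.1, we may assume that the rational map is defined along $\overline o[1/\ell_i]$.

Let $W_0$ be the union of the two loci of indeterminacy. It is closed, lies in finitely many closed fibres, and avoids $\overline o$. An abelian variety has at most one extension to an abelian scheme over a normal base [FC, I.2.7]. So the two families glue to a principally polarized abelian scheme over $\mathcal U=\mathcal C\setminus W_0$.

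The sections in $H$ extend over $\mathcal U$, because $\mathcal A[N]$ is finite and $\mathcal U$ is normal. The line bundles $(x,y)^*\mathcal P$ on $\mathcal U$ extend to $\mathcal C$, because $\mathcal C$ is regular.

**Step 3: specialization.** Let $\Pi$ be the image of $\pi_1^{\text{ét}}(C_{K_1})$ acting on $T_{\ell_1}\mathcal A$. It contains an open subgroup of $\operatorname{Sp}_{2g}(\mathbb Z_{\ell_1})$. Its Frattini subgroup is open [Se, §10.6], and so defines a connected finite étale cover $C'\to C$.

Apply Lemma 5.1 with $\sigma$, $W_0$ and $C'$. We obtain infinitely many points $P$ of the same degree. Let $F$ be the residue field of one of them.

Since $\overline P\subset\mathcal U$, pull-back gives a principally polarized abelian scheme $\mathcal A_P$ over $\mathcal O_F$. By (7.3), the composite
$$\operatorname{Sym}^2H\longrightarrow\operatorname{Cl}(F)\xrightarrow{\ \chi\ }J[m]$$
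is the injection (7.2). So the first arrow is injective.

Since the fibre of $C'$ over $P$ is a field, $\operatorname{Gal}(\overline F/F)$ surjects onto the Frattini quotient of $\Pi$, hence onto $\Pi$. Every open subgroup of $\Pi$ has scalar commutant, so $\operatorname{End}(\mathcal A_{P,\overline F})=\mathbb Z$. The points $P$ give infinitely many geometric isomorphism classes, because $C\subset M$ and these varieties each have a unique principal polarization.

Finally, $\psi_N(x)$ pulls back to $\langle x,y\rangle$ along the section $y$. If $x\in H$ is nonzero and $y$ belongs to a basis of $H$, then $xy\ne0$ in $\operatorname{Sym}^2H$. Hence $\psi_N(x)\ne0$. ∎

## 8. Proof of Theorem C

Let $\mathbb F_q$ be the constant field of $B$, of characteristic $r$, and put $\Sigma=B\setminus S$. Fix a polarization of $\mathcal A$. We consider only primes $p\ne r$ that do not divide its degree, so that $\mathcal A[p^n]\simeq\mathcal A^t[p^n]$.

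**Step 1: a nontrivial bundle on a projective cover.** The geometric monodromy group of $T_p\mathcal A$ is infinite. Otherwise, after a finite cover of $B$, the representation would factor through the Galois group of the constant field. All closed fibres would then have the same Newton polygon.

So this group contains an element $\gamma$ with $\gamma\equiv1\pmod{p^n}$ and $\gamma\not\equiv1\pmod{p^{n+1}}$, for some $n\ge1$. Let $B_n\to B$ be the connected Galois cover cut out by $\mathcal A[p^n]$. For suitable $p^n$-torsion sections $x,y$ over $B_n$, the character (7.1) is nontrivial on $\gamma$. Therefore
$$L=(x,y)^*\mathcal P\in\operatorname{Pic}(B_n)$$
is nonzero, and it has $p$-power order.

**Step 2: scalars at the missing points.** Let $E/\mathbb Q$ be a finite Galois extension containing the Frobenius eigenvalues $\alpha_{b,i}$ of the fibres $\mathcal A_b$, for $b\in\Sigma$. Let $\Lambda\subset E^\times$ be generated by the ratios $\alpha_{b,i}/\alpha_{b,j}$. By Weil's theorem, its elements have norm $\pm1$ over $\mathbb Q$.

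Choose an odd prime $\rho$, unramified in $E$, that does not divide
$$[E:\mathbb Q]\,[\mathbb F_q:\mathbb F_r]\prod_{b\in\Sigma}\deg b.$$
Put $E'=E(\zeta_\rho)$. In $E'^\times/E'^{\times\rho}$, neither $q$ nor $\zeta_\rho$ lies in the image of $\Lambda$. For $q$, take norms to $\mathbb Q$. The class of $\zeta_\rho$ is nonzero because $\rho\nmid[E':\mathbb Q]$, and so it is not invariant under $\operatorname{Gal}(E'/E)$.

Some linear form therefore vanishes on $\Lambda$ and is nonzero on both $q$ and $\zeta_\rho$. By Kummer theory and Chebotarev's theorem, there are infinitely many degree-one primes of $E'$ modulo which $\Lambda$ consists of $\rho$-th powers, while $q$ and $\zeta_\rho$ are not $\rho$-th powers.

Let $p$ be the residue characteristic of such a prime. The $\rho$-primary part of $\mathbb F_p^\times$ has order $\rho$. For each $b\in\Sigma$, the reductions of the $\alpha_{b,i}$ have a common $\rho$-primary component $\lambda_b$. The eigenvalues pair off with product $q^{\deg b}$, so $\lambda_b^2\ne1$.

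Let $\tau_b\in\operatorname{Gal}(B_n/B)$ be the $\rho$-primary component of a Frobenius element at $b$. It has order prime to $p$, and all its eigenvalues modulo $p$ equal $\lambda_b$. So it is a scalar. Being central and in a decomposition group, it fixes every closed point above $b$. By bilinearity,
$$\tau_b^*L=c_bL\qquad\text{with}\qquad c_b\equiv\lambda_b^{\pm2}\not\equiv1\pmod p.$$

**Step 3: restriction to $S$.** Suppose that $\mathcal P$ is trivial on $\mathcal A_S[p^n]\times_S\mathcal A_S^t[p^n]$. Then $L$ is represented by a divisor supported above $\Sigma$. The operator $\prod_{b\in\Sigma}(\tau_b^*-1)$ kills every such divisor. It acts on $L$ as the integer $\prod_b(c_b-1)$, which is prime to $p$. Hence $L=0$, a contradiction.

Nontriviality for all larger $n$ follows by restriction. This proves the first assertion.

**Step 4: examples.** The minimal compactification of the moduli space of principally polarized abelian surfaces over $\overline{\mathbb F}_r$, with level at least $3$ and prime to $r$, has boundary of codimension two [FC, Ch. V]. So this moduli space contains a complete irreducible curve through an ordinary point and a supersingular point. Its normalization, taken over a finite field, gives $\mathcal A/B$ as in the theorem with $d=2$. Products with constant elliptic curves give all $d\ge2$.

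For the last assertion, there is a finite morphism $B\to\mathbb P^1_{\mathbb F_q}$ that is étale over the affine line [Ke]. So some affine open $S_0\subset B$ is finite étale over $\mathbb A^1_{\mathbb F_r}$. Let $\mathcal A'$ be the Weil restriction of $\mathcal A|_{S_0}$ to $\mathbb A^1_{\mathbb F_r}$. It is an abelian scheme, and we let $d_0(r)$ be its relative dimension.

Given any $S$ as in the statement, pull $\mathcal A'$ back along a nonconstant morphism $S\to\mathbb A^1_{\mathbb F_r}$. Over a connected component $S'$ of $S\times_{\mathbb A^1}S_0$, this pull-back has $\mathcal A_{S'}$ as a direct factor. The smooth completion of $S'$ surjects onto $B$, so the first assertion applies to $\mathcal A_{S'}$. Its conclusion therefore holds for $\mathcal A'_S$, and for all products of $\mathcal A'_S$ with constant elliptic curves. ∎
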